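\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\qpoly}{qpoly}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\reg}{reg}

\title[The exponent of approximation]{Games of fixed rank: \\ The exponent of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

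\begin{abstract}
Kannan and Theobald gave an approximation scheme for Nash equilibria of bimatrix games $(A,B)$ in which $A+B$ has fixed rank $k$. We compute an $\eps$-approximate equilibrium in time $k^{O(k)}\eps^{-(k-1)/2}$, and also in time $2^{O(k)}\eps^{-k/2}$, up to factors polynomial in the input length and in $\log(1/\eps)$. The exponent $(k-1)/2$ is optimal among all randomized algorithms which access $A$ through saddle point computations. For unrestricted algorithms we show that, up to quasi-polynomial factors, the problem is equivalent to Sperner's problem on a $k$-dimensional grid of side $\eps^{-1/2}$ whose coloring is given by a Boolean circuit. Hence the exponent can be lowered if and only if the black-box bound for Sperner's problem can be beaten for all circuits.
\end{abstract}

\maketitle

\section{Introduction}

Finding a Nash equilibrium of a bimatrix game is PPAD-complete \cite{cdt,dgp}. Under complexity assumptions, even coarse approximations require quasi-polynomial time \cite{rubinstein,golowich}. Zero-sum games, on the other hand, are solved by linear programming.

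In \cite{kt}, Kannan and Theobald interpolated between these extremes. They call $(A,B)$ a \emph{rank $k$-game} if $A+B$ has rank at most $k$. Their main algorithmic result is that for fixed $k$ an $\eps$-approximate equilibrium can be found in time $\poly(\LL,1/\eps)$, where $\LL$ is the bit length of the game.

Since then, much has been learned about exact equilibria. Adsul, Garg, Mehta and Sohoni \cite{agms} solved rank $1$-games in polynomial time and described the equilibria of rank $k$-games as fixed points in dimension $k$. Mehta \cite{mehta} proved PPAD-hardness for $k\ge3$, and hardness for $k=2$ has been announced (see the account in \cite{agmss}).

For approximation with $k\ge2$, the best bounds known to us are the following two. The scheme in \cite{kt} rests on a method of Vavasis \cite{vavasis}, which searches a grid with $(\poly(\LL)/\sqrt\eps)^k$ cells. Alon, Lee, Shraibman and Vempala \cite{alsv} removed $\LL$ from the base of the power by searching a net of size $O(1/\eps)^k$. The question we study is the true dependence on $\eps$.

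\medskip
\noindent
{\bf Our contributions.} Firstly, we give deterministic algorithms with running times
\[
 k^{O(k)}\,\eps^{-(k-1)/2}\qquad\text{and}\qquad 2^{O(k)}\,\eps^{-k/2},
\]
both multiplied by a polynomial in $\LL$ and $\log(1/\eps)$ which does not depend on $k$ (Theorem~\ref{th:upper}). The first bound lowers the exponent of $1/\eps$ for every fixed $k\ge2$. The second is the square root of the size of the net in \cite{alsv}, and it is meant for growing $k$.

Secondly, we show that $\Theta(\eps^{-(k-1)/2})$ is the exact query complexity for fixed $k\ge 2$ in a model where the algorithm knows $A+B$ and can solve arbitrary concave-convex perturbations, in the $k$ relevant directions, of the zero-sum game $A$ (Theorem~\ref{th:query}).

Thirdly, we consider arbitrary algorithms. Here we do not prove an unconditional lower bound, which would separate PPAD from polynomial time. Instead we show that the best exponent for rank $k$-games is exactly half the best exponent for the $k$-dimensional Sperner problem given by circuits (Theorem~\ref{th:equiv}). Thus $(k-1)/2$ is optimal precisely if access to the circuit does not lower the black-box exponent $k-1$ of that problem. The main difficulty is that the usual linear programs for evaluating a circuit amplify errors exponentially, which is fatal for a fine-grained reduction. We avoid this loss with a technique from interactive proofs.

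\section{Preliminaries}

Let $A,B\in\Q^{m\times n}$ be the payoff matrices and $C=A+B$. The simplices of mixed strategies are denoted by $\mathcal S_1\subset\R^m$ and $\mathcal S_2\subset\R^n$. We write $|X|$ for the largest absolute value of an entry of a matrix $X$, $\|\cdot\|$ for the Euclidean norm, $e_i$ for the unit vectors and $\one$ for the all-ones vector. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{Approximate Nash equilibria}
As in \cite{kt}, the \emph{loss} of $(x,y)\in\mathcal S_1\times\mathcal S_2$ is the sum of the regrets of the two players,
\[
 \ell(x,y)\ =\ \max_i\,(Ay)_i+\max_j\,(B^Tx)_j-x^TCy .
\]

\begin{definition}
Let $0<\eps<1$. The pair $(x,y)$ is an \emph{$\eps$-approximate equilibrium} if $\ell(x,y)\le\eps|A+B|$. It is a \emph{weak} $\eps$-approximate equilibrium if $\ell(x,y)\le\eps(|A|+|B|)$.
\end{definition}

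The first notion is that of \cite{kt}. The second is, up to a constant factor, the usual additive notion for payoffs scaled to $[-1,1]$. Our algorithms achieve the first, and our lower bounds hold even for the second. We may assume that $1/\eps$ is a power of $2$.

\subsection{Sperner's problem}
Let $N\ge4$ be a power of $2$ and $G=\{0,\dots,N-1\}^k$. A \emph{cell} is a subset of $G$ of the form $p+\{0,1\}^k$.

\begin{definition}
A coloring $\chi:G\to\{0,\dots,k\}$ is \emph{admissible} if for all $i\in\{1,\dots,k\}$
\[
 p_i=0\ \Rightarrow\ \chi(p)\ne0,\qquad p_i=N-1\ \Rightarrow\ \chi(p)\neq i .
\]
\emph{Sperner's problem} is to find, for an admissible coloring, a \emph{panchromatic} cell, i.e., a cell on which all $k+1$ colors occur.
\end{definition}

The following divide-and-conquer argument is well known; see \cite{kuhn,hpv,cd-query}.

\begin{lemma}\label{le:sperner}
A panchromatic cell exists. It can be found with $k^{O(k)}N^{k-1}$ evaluations of $\chi$ if $k\ge2$, and with $O(\log N)$ evaluations if $k=1$. The additional time per evaluation is $\poly(k,\log N)$.
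\end{lemma}

\begin{proof}
Use Kuhn's triangulation, which splits each cell into $k!$ simplices and restricts to Kuhn's triangulation on each grid hyperplane. Call a $(k-1)$-simplex with colors $0,\dots,k-1$ a \emph{door}. A $k$-simplex has an odd number of doors if and only if it is panchromatic. So the number of panchromatic simplices in a box has the same parity as the number of doors in its boundary.

By admissibility, all doors in the boundary of $G$ lie in the facet $p_k=N-1$. They are the panchromatic simplices of an admissible coloring in dimension $k-1$. By induction on $k$, their number is odd.

Now halve the $k$ sides in turn, count the doors in the boundary of one half, and keep a half with odd parity. After $j$ rounds all sides have length at most $N/2^j$, so the next round inspects at most $2k\cdot k!\,(N/2^j)^{k-1}$ simplices. Summing over $j$ gives the claim.
\end{proof}

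\begin{prop}[Chen and Teng]\label{pr:ct}
For fixed $k\ge2$, every randomized algorithm for Sperner's problem needs an expected number of $\Omega(N^{k-1})$ evaluations of $\chi$ in the worst case.
\end{prop}

\begin{proof}
Theorem~2.2 in \cite{ct} gives this bound for finding a zero of a map $f:\{1,\dots,N-1\}^k\to\{0,\pm e_1,\dots,\pm e_k\}$ such that $p+f(p)$ always lies in the domain, and no two points at $\ell_\infty$-distance $1$ have values $e_i$ and $-e_i$.

Given $f$, color a point $p\in G$ with a zero coordinate by the least $i$ with $p_i=0$. Color any other point by $i$ if $f(p)=e_i$, and by $0$ if there is no such $i$. This coloring is admissible. Let $p$ be a point of color $0$ in a panchromatic cell. If $f(p)=-e_i$, then $p_i\ge2$, so a point of color $i$ in that cell has value $e_i$. This is impossible, and hence $f(p)=0$.
\end{proof}

\section{Approximation algorithms}

\begin{thm}\label{th:upper}
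For all $k\ge1$, an $\eps$-approximate equilibrium of a rank $k$-game can be computed deterministically in time
\begin{enumerate}
\item[(a)] $k^{O(k)}\,\eps^{-(k-1)/2}\,\poly(\LL,\log(1/\eps))$, and in time
\item[(b)] $2^{O(k)}\,\eps^{-k/2}\,\poly(\LL,\log(1/\eps))$.
\end{enumerate}
The polynomials do not depend on $k$.
\end{thm}

The case $C=0$ is a linear program, so we scale the game to $|C|=1$. Write $C=UV^T$ with $U\in\Q^{m\times k}$ and $V\in\Q^{n\times k}$. For mixed strategies $x,y$ we put $a=U^Tx$ and $b=V^Ty$, so that $x^TCy=a^Tb$.

\subsection{A family of saddle points}
For $\lambda\in\R^k$, consider the zero-sum game with payoff $x^TAy-\lambda^Tb$. It was observed in \cite{agms} that an equilibrium of this game with $a=\lambda$ is an equilibrium of $(A,B)$. We use the same games, but following Minty \cite{minty} we parametrize them by $\lambda+b$ instead of $\lambda$.

\begin{definition}
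For $z\in\R^k$, a \emph{$z$-saddle} is a saddle point $(x,y)\in\mathcal S_1\times\mathcal S_2$ of the function $x^TAy+\frac12\|V^Ty-z\|^2$, where $x$ maximizes and $y$ minimizes.
\end{definition}

Put $\lambda=z-b$. By the first order conditions, $(x,y)$ is a $z$-saddle if and only if for some $\alpha\in\R$
\begin{equation}\label{eq:kkt}
 Ay\ \le\ \alpha\one\qquad\text{and}\qquad V\lambda-A^Tx\ \le\ (\lambda^Tb-\alpha)\one .
\end{equation}
In this case $\alpha=x^TAy=\max_i(Ay)_i$.

A $z$-saddle exists by the minimax theorem, and for rational $z$ it can be computed in polynomial time. Indeed, $y$ can be any minimizer of $\max_i(Ay)_i+\frac12\|V^Ty-z\|^2$. This is a convex quadratic program and can be solved exactly \cite{ktk}. Given $y$, the system \eqref{eq:kkt} is feasible and linear in $(x,\alpha)$.

The next lemma shows that a mixture of saddles has a loss which is quadratic in the spread of the parameters.

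\begin{lemma}\label{le:average}
Let $(x_t,y_t)$ be $z_t$-saddles for finitely many $t$, and let bars denote averages with respect to a probability vector $(\theta_t)$. If $\bar a+\bar b=\bar z$, then
\[
 \ell(\bar x,\bar y)\ \le\ \frac14\sum_t\theta_t\|z_t-\bar z\|^2 .
\]
\end{lemma}

\begin{proof}
The hypothesis says that $\bar a=\bar\lambda$, so $B^T\bar x=V\bar\lambda-A^T\bar x$. Averaging \eqref{eq:kkt} gives $A\bar y\le\bar\alpha\one$ and $B^T\bar x\le(\sum_t\theta_t\lambda_t^Tb_t-\bar\alpha)\one$. Hence
\[
 \ell(\bar x,\bar y)\ \le\ \sum_t\theta_t\lambda_t^Tb_t-\bar\lambda^T\bar b\ =\ \sum_t\theta_t(\lambda_t-\bar\lambda)^T(b_t-\bar b).
\]
Now use $4u^Tv\le\|u+v\|^2$ and $\lambda_t+b_t=z_t$.
\end{proof}

\subsection{From a game to a coloring}
We need a cell on which the vectors $a+b-z$ have $0$ in their convex hull. These vectors need not depend continuously on $z$. Nevertheless, a modest refinement of the grid turns the search into Sperner's problem.

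\begin{lemma}\label{le:color}
Let $\varphi:\{0,\dots,J\}^k\to\Q^k$ satisfy $\varphi_i(p)>0$ if $p_i=0$ and $\varphi_i(p)<0$ if $p_i=J$. Let $N-1\ge4k(k+1)J$. Then there is an admissible coloring of $G$ with the following properties.
\begin{enumerate}
\item Each color is computed from the values of $\varphi$ on one cell of $\{0,\dots,J\}^k$, in time $2^{O(k)}$ times a polynomial in the bit length.
\item A panchromatic cell of $G$ yields a cell $F$ of $\{0,\dots,J\}^k$ with $0\in\conv\varphi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $[0,J]^k$ into unit cubes. For a face $F$ of any dimension, let $\varphi_F$ be the point of least Euclidean norm in the convex hull of the values of $\varphi$ at the vertices of $F$. Then
\begin{equation}\label{eq:acute}
 \varphi_F^T\varphi_{F'}\ \ge\ \|\varphi_F\|^2\qquad\text{for all faces }F'\subseteq F .
\end{equation}
Let $g:[0,J]^k\to\R^k$ be affine on each simplex of the barycentric subdivision. At the center of $F$, let it take the value $\varphi_F/\|\varphi_F\|_\infty$, or $0$ if $\varphi_F=0$.

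The vertices of such a simplex are the centers of a chain $F_0\subset\dots\subset F_k$. Consecutive centers differ by $\pm\frac12e_i$, with each $i$ occurring once. Thus all partial derivatives of $g$ are at most $4$ in absolute value, and $g$ is $4k$-Lipschitz in the $\ell_\infty$-norm. Moreover, $g_i$ is positive where the $i$-th coordinate is $0$ and negative where it is $J$.

Suppose that a cube $F$ has $\varphi_F\neq0$. By \eqref{eq:acute}, every value of $g$ on $F$ is a convex combination of $k+1$ vectors of norm at least $1$ with pairwise nonnegative inner products. So $\|g\|^2\ge1/(k+1)$, and
\begin{equation}\label{eq:large}
 \|g\|_\infty\ >\ 1/(k+1)\quad\text{on }F .
\end{equation}

For $p\in G$ put $\tilde p=Jp/(N-1)$. Color $p$ by the least $i$ with $g_i(\tilde p)>0$, and by $0$ if there is none. This coloring is admissible, and evaluating it takes $k+1$ convex quadratic programs with at most $2^k$ variables. Let $p$ have color $0$ in a panchromatic cell. Each $g_i$ is nonpositive at $\tilde p$ and positive at a point within $\ell_\infty$-distance $J/(N-1)$. Hence $\|g(\tilde p)\|_\infty\le4kJ/(N-1)\le1/(k+1)$. By \eqref{eq:large}, any cube $F$ containing $\tilde p$ has $\varphi_F=0$.
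\end{proof}

\begin{prop}\label{pr:reduce}
Finding an $\eps$-approximate equilibrium of a rank $k$-game reduces to one instance of Sperner's problem with $N=O(k^{5/2}\eps^{-1/2})$. Evaluating a color, and recovering the equilibrium from a panchromatic cell, each take $2^k$ saddles and time $2^{O(k)}\poly(\LL,\log(1/\eps))$.
\end{prop}

\begin{proof}
We first arrange $|U|\le2$ and $|V|\le1$ by the exchange procedure of \cite{ak}. Take a basis of the row space among the rows of $C$ as the rows of $V^T$. While some $|U_{ij}|>2$, replace the $j$-th basis vector by the $i$-th row of $C$. Each exchange more than doubles the determinant of the basis on a fixed maximal set of independent columns, so there are polynomially many exchanges. If the rank is less than $k$, add zero columns to $U$ and $V$.

Let $J=\lceil2\sqrt{k/\eps}\,\rceil$. For $p\in\{0,\dots,J\}^k$ let $z=\frac8Jp-4\cdot\one$, fix a $z$-saddle, and put $\varphi(p)=a+b-z$. Since $\|a+b\|_\infty\le3$, Lemma~\ref{le:color} applies.

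A panchromatic cell yields a cell $F$ with $0\in\conv\varphi(F)$, and a linear program finds weights $\theta_t$ on $F$ with $\bar a+\bar b=\bar z$. The points $z_t$ lie in a cube of side $8/J$, so $\sum_t\theta_t\|z_t-\bar z\|^2\le16k/J^2\le4\eps$. By Lemma~\ref{le:average}, $\ell(\bar x,\bar y)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}(a)]
Combine Proposition~\ref{pr:reduce} with Lemma~\ref{le:sperner}.
\end{proof}

\subsection{Singly exponential dependence on the rank}
For symmetric convex bodies $K,K'\subset\R^k$, let $\mathcal N(K,K')$ be the least number of translates of $K'$ which cover $K$, and let $K^\circ$ be the polar of $K$. We use two results from convex geometry.

\begin{prop}\label{pr:milman}
\emph{(1) (Dadush and Vempala \cite[Theorem~1.1]{dv})} Given $K$ by a membership oracle, an ellipsoid $\mathcal E$ with $\mathcal N(K,\mathcal E)\,\mathcal N(\mathcal E,K)\le2^{O(k)}$ can be computed deterministically with $2^{O(k)}$ operations and polynomial space.

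\emph{(2) (K\"onig and Milman \cite{km})} $\mathcal N(K^\circ,\mathcal E^\circ)\le2^{O(k)}\mathcal N(\mathcal E,K)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:upper}(b)]
We may assume that $C$ has rank exactly $k$. Let $u_i$ and $v_j$ be the rows of $U$ and $V$, and let $K=\conv\{\pm u_i\}$. Since $|C|=1$, all $v_j$ lie in $K^\circ$. Compute $\mathcal E$, and replace $(U,V)$ by $(UT,V(T^{-1})^T)$ for a rational matrix $T$ such that $\mathcal E$ becomes the unit ball up to a factor $2$. By Proposition~\ref{pr:milman}, the polytope
\[
 \Sigma\ =\ \conv\{u_i\}+\conv\{v_j\}\ \subseteq\ K+K^\circ
\]
is now covered by $2^{O(k)}$ balls of radius $O(1)$.

Tile $\R^k$ by cubes whose side is a rational number between $\sqrt{\eps/k}$ and $2\sqrt{\eps/k}$. The cubes have diameter at most $2$, and a ball of radius $O(1)$ has volume $2^{O(k)}k^{-k/2}$. Thus only $2^{O(k)}\eps^{-k/2}$ cubes meet $\Sigma$. As $\Sigma$ is connected, we can list them by a graph search, testing the fewer than $3^k$ neighbors of each cube by linear programming. For the center $z$ of each listed cube, compute a $z$-saddle $(x,y)$, and minimize $\ell(\cdot,y)$ over $\mathcal S_1$ by linear programming. Output the pair with the smallest loss.

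Let $(x^*,y^*)$ be a Nash equilibrium, $\alpha^*=\max_i(Ay^*)_i$, and $z^*=a^*+b^*\in\Sigma$. Some center $z$ satisfies $\|z-z^*\|^2\le\eps$; let $(x,y)$ be its saddle. Multiplying the second inequality in \eqref{eq:kkt} by $y^*$ and using $x^TAy^*\le\alpha^*$ gives $\alpha-\alpha^*\le\lambda^T(b-b^*)$. Since $\ell(x^*,y^*)=0$, we obtain
\[
 \ell(x^*,y)\ =\ \alpha-\alpha^*-(a^*)^T(b-b^*)\ \le\ (\lambda-a^*)^T(b-b^*)\ \le\ \tfrac14\|z-z^*\|^2\ \le\ \eps. \qedhere
\]
\end{proof}

\begin{rem}
As in \cite{kt,alsv}, it suffices to know a matrix $C'$ of rank $k$ with $|C-C'|\le\delta|C|$. Passing from $(A,B)$ to $(A,C'-A)$ changes every loss by at most $2\delta|C|$.
\end{rem}

\begin{openproblem}
Can the factor $k^{O(k)}$ in Theorem~\ref{th:upper}(a) be replaced by $2^{O(k)}$?
\end{openproblem}

\section{The expressive power of rank $k$}

In this section $k\ge2$ is fixed, and all implicit constants may depend on $k$. We show that rank $k$-games can express every instance of Sperner's problem at accuracy about $N^{-2}$.

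A \emph{saddle point algorithm} is given $\eps$ and a rank factorization $C=UV^T$, but not $A$. A query is a continuous function $\psi:\R^k\times\R^k\to\R$ which is concave in the first and convex in the second argument. The answer is an arbitrary saddle point of
\[
 x^TAy+\psi(U^Tx,V^Ty)\qquad\text{on }\mathcal S_1\times\mathcal S_2 .
\]
All other computation is free. The queries include our $z$-saddles and the parametrized zero-sum games of \cite{agms}. Rescaling the game and changing the factorization can be absorbed into $\psi$.

\begin{thm}\label{th:query}
A deterministic saddle point algorithm finds an $\eps$-approximate equilibrium of a rank $k$-game with $O(\eps^{-(k-1)/2})$ queries. Every randomized saddle point algorithm which finds a weak $\eps$-approximate equilibrium with probability at least $1/2$ needs $\Omega(\eps^{-(k-1)/2})$ queries.
\end{thm}

For unrestricted algorithms, let $\qpoly(t)$ stand for $2^{(\log t)^{O(1)}}$. The size of a Boolean circuit is its number of nodes, including the inputs.

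\begin{thm}\label{th:equiv}
For every $\tau\ge0$, the following statements are equivalent.
\begin{enumerate}
\item An $\eps$-approximate equilibrium of a rank $k$-game can be computed in time $\eps^{-\tau}\qpoly(\LL+\log(1/\eps))$.
\item The same holds for weak $\eps$-approximate equilibria.
\item Sperner's problem in dimension $k$, for colorings given by circuits of size $s$, can be solved in time $N^{2\tau}\qpoly(s)$.
\end{enumerate}
\end{thm}

In particular, a running time of $\eps^{-\tau}\poly(\LL)$ with $\tau<(k-1)/2$ would solve Sperner's problem for all circuits of size $\poly(\log N)$ in time $N^{2\tau+o(1)}$. This is polynomially below the bound of Proposition~\ref{pr:ct}.

\subsection{A class of games which encodes colorings}
We use a variant of the imitation games of McLennan and Tourky \cite{mt}; see also \cite{babichenko}. Quadratic payoffs of the same kind occur in the rank $1$-games of \cite{kt}.

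Let $\chi$ be admissible. Put $w^0=-\one$ and $w^c=e_c$ for $1\le c\le k$. The rows of the game are the pairs $(p,c)\in G\times\{0,\dots,k\}$, the columns are the points $q\in Q:=\{-1,N\}^k$, and
\begin{equation}\label{eq:game}
\begin{aligned}
 A_{(p,c),q}&=2p^Tq-\|p\|^2-[c\ne\chi(p)],\\
 B_{(p,c),q}&=(w^c)^Tq+\|p\|^2+[c\ne\chi(p)].
\end{aligned}
\end{equation}
The sum of the payoffs is $(2p+w^c)^Tq$. It has rank $k$ and does not depend on $\chi$. Also $|A|+|B|=O(N^2)$.

For $q\in\R^k$ let $Z(q)=Z_1\times\dots\times Z_k$, where $Z_i=\{0\}$ if $q_i\le0$, $Z_i=\{N-1\}$ if $q_i\ge N-1$, and $Z_i=\{\lfloor q_i\rfloor,\lfloor q_i\rfloor+1\}$ otherwise. This set is contained in a cell. We call a color \emph{missing} if it does not occur on $Z(q)$. For $p\in G$, let $\dist_q(p)$ be the $\ell_1$-distance from $p$ to $Z(q)$, and let
\[
 \ex_q(p)\ =\ \|p-q\|^2-\min_{p'\in G}\|p'-q\|^2 .
\]
If $p_i\notin Z_i$, then the element $p_i'$ of $Z_i$ nearest to $p_i$ lies between $p_i$ and $q_i$. So $(p_i-q_i)^2\ge(p_i'-q_i)^2+(p_i-p_i')^2$. As the distances are integers, it follows that
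\begin{equation}\label{eq:excess}
 \ex_q(p)\ \ge\ \dist_q(p).
\end{equation}
Finally, for $w\in\R^k$ put $\reg(w,q)=\max_{q'\in Q}w^Tq'-w^Tq$.

\begin{lemma}\label{le:decode}
Let $q\in[-1,N]^k$, let $(\theta_0,\dots,\theta_k)$ be a probability vector, $w=\sum_c\theta_cw^c$, and $\eta<\frac1{3(k+1)}$. If $\reg(w,q)\le\eta$ and $\theta_c\le\eta$ for all missing colors $c$, then no color is missing.
\end{lemma}

\begin{proof}
We have $w_i=\theta_i-\theta_0$ and
\[
 \reg(w,q)\ =\ \sum_i\big(\max\{w_i,0\}(N-q_i)+\max\{-w_i,0\}(q_i+1)\big).
\]
If $q_i<N-1$, this gives $\theta_i-\theta_0\le\eta$. Otherwise the color $i$ is missing by admissibility, and the same inequality holds. Likewise $\theta_0-\theta_i\le\eta$, because either $q_i>0$ or the color $0$ is missing. If any color were missing, we would get $\theta_0\le2\eta$ and $\theta_i\le3\eta$ for all $i$. This contradicts $\sum_c\theta_c=1$.
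\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:query}]
The upper bound follows from Proposition~\ref{pr:reduce} and Lemma~\ref{le:sperner}.

For the lower bound, let $(x,y)$ be mixed strategies in the game \eqref{eq:game}. Let $q$ be the mean of $y$, let $\theta_c$ be the weight of the color $c$ in $x$, and let $w=\sum_c\theta_cw^c$. Then
\[
 \ell(x,y)\ =\ \E_{(p,c)\sim x}\big(\ex_q(p)+[c\neq\chi(p)]\big)+\reg(w,q).
\]
If $c$ is missing, the term in parentheses is at least $1$ by \eqref{eq:excess}. So Lemma~\ref{le:decode} applies with $\eta=\ell(x,y)$ whenever this loss is less than $\frac1{3(k+1)}$. Hence, for a suitable $N=\Theta(\eps^{-1/2})$, every weak $\eps$-approximate equilibrium yields a panchromatic cell. A candidate cell can be checked with $2^k$ evaluations of $\chi$, and we can restart after a failure. By Proposition~\ref{pr:ct}, it thus suffices to answer each query $\psi$ with $10^k$ evaluations of $\chi$.

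Let $U$ and $V$ have the rows $2p+w^c$ and $q$. For a function $\pi$ from the rows to $[0,1]$, let $A^\pi$ have the entries $2p^Tq-\|p\|^2-\pi(p,c)$, and put $\Phi^\pi(x,y)=x^TA^\pi y+\psi(U^Tx,V^Ty)$. We claim that there is a set $W\subseteq G$ of at most $10^k$ points, depending only on $\psi$, such that for every $\pi$ and every saddle point $(x,y)$ of $\Phi^\pi$, all rows $(p,c)$ in the support of $x$ have $p\in W$.

Since $x$ maximizes $\Phi^\pi(\cdot,y)$, there is a supergradient $\gamma$ of $\psi(\cdot,b)$ at $a$ such that $x$ is supported on the largest entries of $A^\pi y+U\gamma$. With $q=b+\gamma$, the entry in row $(p,c)$ equals
\begin{equation}\label{eq:entry}
 -\ex_q(p)-\pi(p,c)+(\text{a term independent of }p).
\end{equation}
Comparing rows of the same color shows that $\ex_q(p)\le1$ on the support of $x$. By \eqref{eq:excess}, any two points in the support have $\ell_\infty$-distance at most $3$.

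Now fix a saddle point $(x^0,y^0)$ for $\pi=0$, with associated vector $q^0$. The supergradient inequality and \eqref{eq:entry} give
\[
 \Phi^0(x,y^0)\ \le\ \Phi^0(x^0,y^0)-\E_x\ex_{q^0}(p).
\]
On the other hand, $\Phi^0-\Phi^\pi$ lies in $[0,1]$ and does not depend on the second argument. So the two saddle point conditions give
\[
 \Phi^0(x,y^0)\ \ge\ \Phi^0(x,y)\ \ge\ \Phi^0(x^0,y)-1\ \ge\ \Phi^0(x^0,y^0)-1 .
\]
Hence some point in the support of $x$ has $\dist_{q^0}(p)\le1$. The claim follows, with $W$ the set of grid points within $\ell_\infty$-distance $4$ of $Z(q^0)$.

To answer the query, evaluate $\chi$ on $W$. Let $\pi(p,c)=[c\ne\chi(p)]$ for $p\in W$ and $\pi(p,c)=0$ otherwise, and return a saddle point $(x,y)$ of $\Phi^\pi$. Passing from $A^\pi$ to $A$ only lowers the payoffs of rows outside the support of $x$. So $(x,y)$ is a valid answer for $A$.
\end{proof}

\subsection{Two small polytopes}
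The game \eqref{eq:game} has more than $N^k$ rows, which is too many for Theorem~\ref{th:equiv}. We replace the simplex of player~1 by polytopes with few inequalities. Write $N=2^{\nu+1}$. For $\sigma\in\{0,1\}^k$, let $G^\sigma$ be the set of points of $G$ congruent to $\sigma$ modulo $2$.

The first polytope represents $p$, $\|p\|^2$ and the digits of $p$. It is built from repeated reflections as in \cite{bn}, and the resulting formula for the square is also used in \cite{yarotsky}.

\begin{lemma}\label{le:fold}
Fix $\sigma$. One can construct in polynomial time affine functions $\xi_{i,\beta}$ on $\R^{k\nu}$, for $1\le i\le k\nu$ and $\beta\in\{0,1\}$, and affine maps $\hat p:\R^{k\nu}\to\R^k$ and $\hat t:\R^{k\nu}\to\R$ with coefficients $O(N)$ and $O(N^2)$, with the following properties. The inequalities $\xi_{i,\beta}\ge0$ define a polytope in $[-1,1]^{k\nu}$ whose vertices $\zeta(p)$ are indexed by $p\in G^\sigma$. There is a bijection $p\mapsto\beta(p)$ from $G^\sigma$ to $\{0,1\}^{k\nu}$, computable in both directions in polynomial time, such that for all $p,p'\in G^\sigma$:
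\begin{enumerate}
\item[(a)] $\hat p(\zeta(p))=p$ and $\hat t(\zeta(p))=\|p\|^2$;
\item[(b)] $\xi_{i,\beta_i(p)}(\zeta(p))\ge1$ for all $i$;
\item[(c)] $\sum_i\xi_{i,1-\beta_i(p')}(\zeta(p))\le\nu\|p-p'\|_1$.
\end{enumerate}
Moreover, all $\xi_{i,\beta}$ are at least $\frac14$ on $[-\frac16,\frac16]^{k\nu}$.
\end{lemma}

\begin{proof}
We treat one coordinate of $p$; the general case is the product of $k$ copies. Let $\zeta_0=0$, and for $1\le i\le\nu$ put
\[
 \xi_{i,\beta}\ =\ 2^{i-2}\big(1+\zeta_{i-1}+2(-1)^\beta\zeta_i\big).
\]
The last assertion of the lemma is immediate. In terms of $z_i=2^i\zeta_i$, the inequalities read $|z_i|\le z_{i-1}+2^{i-1}$. By induction $|z_i|\le2^i-1$, and so $\xi_{i,0}+\xi_{i,1}=z_{i-1}+2^{i-1}\ge1$. Therefore exactly one inequality of each pair is binding at a vertex, and the vertices are given by
\[
 z_i\ =\ (-1)^{\beta_i}(z_{i-1}+2^{i-1}),\qquad(\beta_1,\dots,\beta_\nu)\in\{0,1\}^\nu .
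\]
By induction, $z_\nu$ takes each odd value in $(-2^\nu,2^\nu)$ at exactly one vertex. Put $\hat p=z_\nu+2^\nu-1+\sigma$. Squaring the recursion shows that at all vertices $z_\nu^2=\sum_{i=1}^\nu(2^iz_{i-1}+4^{i-1})$. Thus $\hat p^{\,2}$ agrees on the vertices with an affine function $\hat t$, which gives (a).

At a vertex, $\xi_{i,\beta}=\max\{(-1)^\beta z_i,0\}$ and $|z_i|\geq 1$, which gives (b). Since $z_{i-1}=|z_i|-2^{i-1}$, the value $\xi_{i,\beta}(\zeta(p))$ is a $1$-Lipschitz function of $p$. For $\beta=1-\beta_i(p')$ it vanishes at $p=p'$, which gives (c).
\end{proof}

The second polytope evaluates a circuit, with an error bound that does not depend on its depth. It encodes an interactive proof in the style of Goldwasser, Kalai and Rothblum \cite{gkr}, which merges claims about a low degree extension by restricting it to a curve. Kalai, Raz and Regev \cite{krr} earlier used proof systems to obtain linear programs of quasi-polynomial size for circuit evaluation.

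\begin{lemma}\label{le:circuit}
Let a circuit of NAND gates of size $s\ge2$ compute $h:\{0,1\}^I\to\{0,1\}$. In time $2^{O(\log^2s)}$ one can construct a system of linear inequalities in parameters $\xi_{i,\beta}\ge0$ and variables $(\omega,E)\in[0,1]\times[0,1]^{d'}$, and a point $(\omega^\circ,E^\circ)$, such that for every input $(\beta_1,\dots,\beta_I)$:
\begin{enumerate}
\item[(a)] If $h(\beta_1,\dots,\beta_I)=1$ and $\xi_{i,\beta_i}\ge1$ for all $i$, then there is a solution with $\omega=1$.
\item[(b)] If $h(\beta_1,\dots,\beta_I)=0$, then every solution has $\omega\le2\sum_i\xi_{i,1-\beta_i}$.
\item[(c)] If all parameters are at least $\frac14$, then every point within $\ell_\infty$-distance $\frac1{16s}$ of $(\omega^\circ,E^\circ)$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the nodes $1,\dots,s$ in topological order, with the inputs first and the output last. Give them distinct addresses $\langle t\rangle\in\{0,1\}^l$, where $l=\lceil\log_2s\rceil$. Let $\F$ be a prime field with $4ls\le|\F|\le8ls$. Let $\Lambda_t$ be the multilinear polynomial on $\F^l$ which is $1$ at $\langle t\rangle$ and $0$ at the other points of $\{0,1\}^l$. For a gate $t$ with predecessors $t',t''$ and for $r\in\F^l$, let $\gamma_{t,r}:\F\to\F^l$ be the curve of degree at most $2$ with values $r,\langle t'\rangle,\langle t''\rangle$ at $0,1,2$.

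There is a variable $E_t(r,v)$ for all $1\le t\le s$, $r\in\F^l$ and $v\in\F$. We also define the constants $E_0(r,v)=[v\neq0]$. For each input node $t$ and all $r$, $v$ and $\beta\in\{0,1\}$ we require
\begin{equation}\label{eq:input}
 E_t(r,v)\ \le\ E_{t-1}\big(r,v-\beta\Lambda_t(r)\big)+\xi_{t,1-\beta}.
\end{equation}
For each gate $t$, each $r$, and each univariate polynomial $P$ over $\F$ of degree at most $2l$, we put $v=P(0)+\Lambda_t(r)(1-P(1)P(2))$ and require
\begin{equation}\label{eq:gate}
 E_t(r,v)\ \le\ \frac1{|\F|}\sum_{u\in\F}E_{t-1}\big(\gamma_{t,r}(u),P(u)\big).
\end{equation}
Finally, we require $\omega\le2E_s(\langle s\rangle,0)$. The system has size $s|\F|^{O(l)}=2^{O(\log^2s)}$.

Fix an input. Let $g_t\in\{0,1\}$ be the value of node $t$, and let $W_t=\sum_{j\le t}g_j\Lambda_j$. One may think of $E_t(r,v)$ as the evidence against the claim $W_t(r)=v$. For a gate $t$, the polynomial $P^*=W_{t-1}\circ\gamma_{t,r}$ has degree at most $2l$ and satisfies $P^*(1)=g_{t'}$ and $P^*(2)=g_{t''}$. So the value $v$ belonging to $P^*$ is $W_t(r)$. Also, $W_s(\langle s\rangle)$ is the output of the circuit.

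(b) Apply \eqref{eq:input} with $\beta=\beta_t$ and \eqref{eq:gate} with $P=P^*$. By induction on $t$, we obtain
\[
 E_t(r,W_t(r))\ \le\ \sum_{i\le\min\{t,I\}}\xi_{i,1-\beta_i}\qquad\text{for all }r .
\]
Now take $t=s$ and $r=\langle s\rangle$.

(a) Put $E_t(r,v)=[v\neq W_t(r)]\,(1-2l/|\F|)^{\max\{t-I,0\}}$. Only the inequalities with $v\ne W_t(r)$ need to be checked. In \eqref{eq:input}, the first term on the right is $1$ if $\beta=\beta_t$, and the second is at least $1$ otherwise. In \eqref{eq:gate} we have $P\neq P^*$, so the two polynomials agree in at most $2l$ points, and the inequality holds. Finally, $E_s(\langle s\rangle,0)\ge1-2ls/|\F|\ge\frac12$, which allows $\omega=1$.

(c) Put $E_t^\circ(r,v)=\frac{s+1-t}{8s}$ and $\omega^\circ=\frac1{16s}$. Within the stated distance, all variables lie in $[0,\frac14]$, which implies \eqref{eq:input}. Every $E_t$ is at most every $E_{t-1}$ for $t\ge2$, which implies \eqref{eq:gate}. Also $\omega\le\frac1{8s}\le2E_s(\langle s\rangle,0)$.
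\end{proof}

\subsection{Colorings given by circuits}

\begin{prop}\label{pr:hard}
Given a circuit of size $s$ for an admissible coloring of $G$, one can construct in time $2^{O(\log^2s)}$ a rank $k$-game and a number $\eps$ with $1/\eps\le N^2\,2^{O(\log^2s)}$, such that every weak $\eps$-approximate equilibrium yields a panchromatic cell.
\end{prop}

\begin{proof}
\emph{The polytopes.} A \emph{class} is a pair $\kappa=(\sigma,c)\in\{0,1\}^k\times\{0,\dots,k\}$. For each class, build a NAND circuit which maps $\beta(p)$ to $[\chi(p)=c]$ for $p\in G^\sigma$. We pad these circuits to a common size $s'=\poly(s)$. Let $P_\kappa$ be the set of points $X=(\zeta,\omega,E)$ such that $\zeta$ lies in the polytope of Lemma~\ref{le:fold} and $(\omega,E)$ solves the system of Lemma~\ref{le:circuit} with parameters $\xi_{i,\beta}(\zeta)$. We regard $\hat p$, $\hat t$ and $\omega$ as affine functions of $X$, suppressing the dependence on $\sigma$.

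The polytope $P_\kappa$ lies in $[-1,1]^d$, where $d=2^{O(\log^2s)}$. It contains the cube of radius $1/(16s')$ around $X^\circ=(0,\omega^\circ,E^\circ)$. Write its inequalities as $D_{\kappa,r}(X)\le0$, with affine functions scaled so that $D_{\kappa,r}(X^\circ)=-1$. Their linear parts then have $\ell_1$-norm at most $16s'$.

For $q\in[-1,N]^k$ define the affine function
\[
 f_{\kappa,q}(X)\ =\ \hat t(X)-2\hat p(X)^Tq+\|q\|^2-\min_{p\in G}\|p-q\|^2+1-\omega(X).
\]
If $X\in P_\kappa$, then $\zeta$ is the mean of $\zeta(p)$ for a random point $p\in G^\sigma$, and $f_{\kappa,q}(X)=\E\ex_q(p)+1-\omega$. In particular,
\begin{equation}\label{eq:range}
 0\ \le\ f_{\kappa,q}\ \le\ kN^2+1\quad\text{on }P_\kappa .
\end{equation}
We claim that
\begin{equation}\label{eq:gap}
 f_{\kappa,q}\ \ge\ \frac1{4\nu+1}\quad\text{on }P_\kappa\text{ if the color $c$ is missing.}
\end{equation}
Let $\Delta=\E\dist_q(p)$. By \eqref{eq:excess}, $f_{\kappa,q}(X)\ge\Delta+1-\omega$. If $Z(q)$ does not meet $G^\sigma$, then $\Delta\ge1$ and we are done. Otherwise it meets $G^\sigma$ in a single point $p'$, and $\chi(p')\neq c$. For $p\in G^\sigma$, each coordinate of $p-p'$ is even, and so $\|p-p'\|_1\le2\dist_q(p)$. Lemmas \ref{le:circuit}(b) and \ref{le:fold}(c) now give $\omega\le4\nu\Delta$. Hence $f_{\kappa,q}(X)\ge\max\{\Delta,1-4\nu\Delta\}$, which proves \eqref{eq:gap}.

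\smallskip
\emph{The game.} The rows are the pairs $(\kappa,X)$ with $X\in\{\pm de_1,\dots,\pm de_d\}$. The convex hull of these $2d$ points contains $[-1,1]^d$. The columns are the pairs $(q,j)$, where $q\in Q$, and $j$ is either $0$ or the index $(\kappa',r)$ of an inequality. Let $M=2^k(k+1)(kN^2+1)$. In row $(\kappa,X)$ with $\kappa=(\sigma,c)$ and column $(q,j)$, the payoffs are
\[
 2\hat p(X)^Tq-R\qquad\text{and}\qquad(w^c)^Tq+R ,
\]
where
\[
 R\ =\ \hat t(X)+1-\omega(X)+M\sum_r\,[\,j=(\kappa,r)\,]\,D_{\kappa,r}(X).
\]
Their sum is $(2\hat p(X)+w^c)^Tq$, so this is a rank $k$-game. It has bit length $2^{O(\log^2s)}$, and $|A|+|B|=O(s'dN^2)$.

\smallskip
\emph{The loss.} Let $(x,y)$ be mixed strategies. Let $\theta_\kappa$ be the weight of the class $\kappa$ in $x$, and let $X_\kappa$ be the mean of $X$ given $\kappa$ (or $X^\circ$ if $\theta_\kappa=0$). Put $v_\kappa=\max\{0,\max_rD_{\kappa,r}(X_\kappa)\}$. Let $\theta_c=\sum_\sigma\theta_{(\sigma,c)}$ and $w=\sum_c\theta_cw^c$, and let $q$ be the mean of the first component of $y$.

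Let $p\in G$ be nearest to $q$. By Lemmas \ref{le:fold}(b) and \ref{le:circuit}(a), the polytope of the class $(p\bmod2,\chi(p))$ contains a point with $\zeta=\zeta(p)$ and $\omega=1$. Player~1 can play a mixed strategy in that class with this point as its mean. Therefore
\[
 \max_i(Ay)_i\ \ge\ \|q\|^2-\min_{p\in G}\|p-q\|^2 .
\]
Player~2 chooses the two components of a column independently, so
\[
 \max_j(B^Tx)_j\ =\ \max_{q'\in Q}w^Tq'+\sum_\kappa\theta_\kappa(\hat t+1-\omega)(X_\kappa)+M\max_\kappa\theta_\kappa v_\kappa .
\]
Subtract $x^TCy=(2\sum_\kappa\theta_\kappa\hat p(X_\kappa)+w)^Tq$ from the sum of these two expressions. As there are $2^k(k+1)$ classes, we obtain
\[
 \ell(x,y)\ \ge\ \reg(w,q)+\sum_\kappa\theta_\kappa\big(f_{\kappa,q}(X_\kappa)+(kN^2+1)v_\kappa\big).
\]
The point $\tilde X_\kappa=(X_\kappa+v_\kappa X^\circ)/(1+v_\kappa)$ lies in $P_\kappa$. By \eqref{eq:range},
\[
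 f_{\kappa,q}(X_\kappa)\ =\ (1+v_\kappa)f_{\kappa,q}(\tilde X_\kappa)-v_\kappa f_{\kappa,q}(X^\circ)\ \ge\ f_{\kappa,q}(\tilde X_\kappa)-(kN^2+1)v_\kappa .
\]
Together with \eqref{eq:range} and \eqref{eq:gap}, this yields
\[
 \ell(x,y)\ \ge\ \reg(w,q)+\frac1{4\nu+1}\sum_{c\text{ missing}}\theta_c .
\]
Let $1/\eps$ be the least power of $2$ above $4(k+1)(4\nu+1)(|A|+|B|)$. For a weak $\eps$-approximate equilibrium, Lemma~\ref{le:decode} applies with $\eta=(4\nu+1)\ell(x,y)$. Hence all colors occur on $Z(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Clearly (1) implies (2). Assume (2), and apply the algorithm to the game of Proposition~\ref{pr:hard}. There $\LL+\log(1/\eps)\le\qpoly(s)$ and $\eps^{-\tau}\le N^{2\tau}\qpoly(s)$, which gives (3).

Assume (3). The coloring of Proposition~\ref{pr:reduce} has $N=O(\eps^{-1/2})$ and is computed in polynomial time. So we can construct a circuit of size $\poly(\LL,\log(1/\eps))$ for it, which gives (1).
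\end{proof}

\begin{rem}
Suppose that in Lemma~\ref{le:circuit} we evaluate the circuit in the usual way, close to \cite{mehta}. That is, we take variables $E_t(0),E_t(1)$, require $E_t(\beta)\le\xi_{t,\beta}$ at the inputs and
\[
 E_t(1)\le E_{t'}(0)+E_{t''}(0),\qquad E_t(0)\le\min\{E_{t'}(1),E_{t''}(1)\}
\]
at the gates, and require $\omega\le2E_s(1)$. Then (a) holds with $E_t(\beta)=[\beta=g_t]$, and (c) holds with the same center. In (b) the factor $2$ becomes $2^s$, since the error at most doubles at each gate.

This loss is too large for Theorem~\ref{th:equiv}, but the reduction in Proposition~\ref{pr:hard} now takes polynomial time. Sperner's problem is PPAD-hard for $k=2$ \cite{cd-2d}. So we also recover the announced PPAD-hardness of exact equilibria in rank $2$-games.
\end{rem}

\end{document}
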